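\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}_{\geq 0}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\PI}{\FO(\approx)}
\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\PTIME}{\mathrm{PTIME}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\ary}[1]{\PI({#1}\mbox{\rm-ary})}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}

\begin{document}

\title{Fixed points and hierarchies in probabilistic inclusion logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the expressive power of sentences of probabilistic inclusion logic on arbitrary finite structures: it is that of inflationary fixed-point logic with a quantifier for linear programming. It follows that the logic is closed under negation, that it lies strictly between fixed-point logic with cardinality comparison and fixed-point logic with counting, and that it captures the latter when a number sort is available. We also prove that its arity hierarchy is strict on graphs, whereas a single universal quantifier is always enough.
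\end{abstract}

\section{Introduction}

Probabilistic inclusion logic $\PI$ \cite{dhkmv18,hhkkv19} is the quantitative counterpart of inclusion logic $\FO(\subseteq)$ \cite{galliani12}. A formula of inclusion logic is evaluated in a set of assignments, and the atom $\vec x\subseteq\vec y$ requires each value of $\vec x$ to be a value of $\vec y$. In the probabilistic logic the set becomes a probability distribution, and the inclusion atom becomes the marginal identity atom
\[
\vec x\approx\vec y,
\]
which requires $\vec x$ and $\vec y$ to be identically distributed. We determine which classes of finite structures can be defined by sentences of this logic.

For inclusion logic the corresponding problem was solved by Galliani and Hella \cite{gh13}: its sentences have the power of least, or equivalently inflationary, fixed-point logic $\IFP$. For $\PI$ the best bounds known to us are those of Hannula and Virtema \cite{hv22},
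\begin{equation}\label{known}
\FO(\subseteq)\leq\PI\leq\PTIME .
\end{equation}
These bounds meet on ordered structures. Without an order they leave open whether $\PI$ corresponds to any fixed-point logic, whether its sentences are closed under negation, and whether it reaches fixed-point logic with counting ($\FPC$) or even $\PTIME$. The following earlier results are the closest to ours.
\begin{itemize}
\item The upper bound in \eqref{known} comes from an equivalence between $\PI$ and an additive fragment of existential second-order logic with $[0,1]$-valued functions, which can be evaluated by linear programming \cite{hv22}.
\item Feasibility of linear programs is definable in $\FPC$ \cite{adh15}. Conversely, $\FPC$ translates to uniform families of symmetric linear programs of polynomial size \cite{ado21}. The unknowns of these programs may be indexed by numbers as well as by elements of the structure.
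\item Inclusion logic is equivalent to $\FPC$ if it is given both a number sort and counting quantifiers \cite{grh16}.
\end{itemize}

We start from an idea of Galliani, Hannula and Kontinen \cite{ghk13}, who play inclusion atoms against a block of universally quantified variables. They use it in two directions.
\begin{enumerate}
\item Under strict semantics every value of the block occurs exactly once, and this makes inclusion atoms strong enough to express functional dependence.
\item Inclusion and independence atoms can force existentially quantified variables to behave like such a block, so that one universal quantifier suffices.
\end{enumerate}
In a probabilistic team a universal block is uniformly distributed and independent of all earlier choices. One marginal identity atom played against it imposes a linear inequality for every value of the block, and thereby says that a matrix game has nonnegative value. We prove that this one pattern absorbs negation, fixed points and nested calls to linear programming. Write $\LP$ for the quantifier expressing feasibility of a linear program and $\Card$ for the quantifier comparing the sizes of two relations. Our main result is that, for sentences on finite structures,
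\[
\FO(\subseteq)\leq\IFP(\Card)<\PI=\IFP(\LP)<\FPC .
\]
With a number sort the last inequality becomes an equality. For the two kinds of fragments introduced for inclusion and independence logic in \cite{ghk13}, we obtain
\begin{itemize}
\item $\ary{k}<\ary{(k+1)}$ on graphs, for every $k\geq1$,
\item $\PI(1\forall)=\PI$.
\end{itemize}

The main difficulty is that $\PI$ only imposes non-strict inequalities on bounded weights, while negating a linear program calls for a strict inequality. On ordered structures one can replace $t>0$ by $t\geq\varepsilon$, where an exponentially small $\varepsilon$ is computed along the order. In general there is no order, and there are no numbers. We use instead the ordered partition that colour refinement produces from the program itself. If it has few classes, then $\varepsilon$ need not be very small; if it has many, then it is long enough to compute $\varepsilon$.

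Section \ref{prel} fixes the definitions and connects $\PI$ with linear systems. The equivalence with $\IFP(\LP)$ is proved in Section \ref{main}, and the comparison with counting logics is made in Section \ref{counting}. Sections \ref{arity} and \ref{forall} treat the arity of atoms and the number of universal quantifiers.

\section{Preliminaries}\label{prel}

\subsection{Probabilistic Team Semantics}

Structures are finite and relational, and have at least two elements. The universe of $\M$ is $M$. Formulas of $\PI$ are built with $\wedge,\vee,\exists,\forall$ from first-order literals and atoms $\vec x\approx\vec y$ with $|\vec x|=|\vec y|$. Bound variables are assumed to be renamed so that every quantifier introduces a new variable. We use the unnormalized form of the semantics \cite{hhkkv19,hv22}.

\begin{defi}
A \emph{weighted team} over $\M$ with domain $V$ is a function $X$ from the assignments $V\to M$ to $\R$.
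\begin{itemize}
\item $X(\vec x=\vec a)$ is the total weight of the assignments $s$ with $s(\vec x)=\vec a$.
\item For $W\subseteq V$, $X\upharpoonright W$ is the marginal of $X$ on $W$.
\item For $v\notin V$, $X[M/v]$ gives each assignment $s[a/v]$ the weight $X(s)/|M|$.
\end{itemize}
\end{defi}

\begin{defi}[Probabilistic Team Semantics]\label{sem}
Let $X$ be a weighted team over $\M$ with domain $V$.
\begin{description}
\item[PS-lit:] $\M\models_X\alpha$ iff the literal $\alpha$ holds for every $s$ with $X(s)>0$;
\item[PS-$\approx$:] $\M\models_X\vec x\approx\vec y$ iff $X(\vec x=\vec a)=X(\vec y=\vec a)$ for every $\vec a$;
\item[PS-$\wedge$:] $\M\models_X\psi\wedge\theta$ iff $\M\models_X\psi$ and $\M\models_X\theta$;
\item[PS-$\vee$:] $\M\models_X\psi\vee\theta$ iff $X=Y+Z$ with $\M\models_Y\psi$ and $\M\models_Z\theta$;
\item[PS-$\exists$:] $\M\models_X\exists v\psi$ iff $\M\models_Y\psi$ for some $Y$ with domain $V\cup\{v\}$ and $Y\upharpoonright V=X$;
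\item[PS-$\forall$:] $\M\models_X\forall v\psi$ iff $\M\models_{X[M/v]}\psi$.
\end{description}
A sentence is \emph{true} in $\M$ if it is satisfied by the team giving weight $1$ to the empty assignment.
\end{defi}

Three standard facts follow by induction on formulas. Satisfaction is unaffected by multiplying a team by a positive number, it depends only on the marginal on the free variables, and the rule PS-lit is valid for all first-order formulas.

For logics $\mathcal L$ and $\mathcal L'$, we write $\mathcal L\leq\mathcal L'$ if every class of structures defined by an $\mathcal L$-sentence is defined by an $\mathcal L'$-sentence. The symbols $=$ and $<$ are used accordingly.

\subsection{Linear Systems and Fixed-Point Logics}

Relations on a finite set $U$ are identified with their $0/1$ matrices and vectors.

\begin{defi}
Let $A,B\subseteq U^2$ and $C\subseteq U$.
\begin{itemize}
\item The triple $(A,B,C)$ is \emph{feasible} if $C+Ax\leq Bx$ for some $x\in\R^U$.
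\item The game $(A,B)$ is \emph{nonnegative} if $Ax\leq Bx$ for some probability vector $x\in\R^U$.
\end{itemize}
\end{defi}
The second condition says that the zero-sum game in which the column player receives $B-A$ has value at least $0$.

The logic $\IFP$ extends first-order logic by inflationary fixed points: if a formula defines an operator $\Phi$ on relations, one may form the limit of the sequence $I_0=\emptyset$, $I_{i+1}=I_i\cup\Phi(I_i)$. We always absorb the first-order parameters of a fixed point into its relation variable. We extend $\IFP$ by the following quantifiers, for tuples of any length $k\geq1$ and with $U=M^k$.
\begin{itemize}
\item $\LP\,\vec r\vec c\,(\alpha,\beta,\gamma)$ says that the triple defined on $U$ by $\alpha(\vec r,\vec c)$, $\beta(\vec r,\vec c)$ and $\gamma(\vec r)$ is feasible.
\item $\Card\,\vec x\,(\alpha,\beta)$, the Rescher quantifier, says that at most as many tuples satisfy $\alpha(\vec x)$ as satisfy $\beta(\vec x)$.
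\end{itemize}
The formulas may have further free variables, and these quantifiers may be nested freely with negations and fixed points.

Let $\M^+$ be the disjoint union of $\M$ and the linear order $(\{0,\ldots,|M|\},\leq)$, regarded as a single structure. The logic $\FPC$ is $\IFP$ evaluated in $\M^+$, with terms $\#x\,\phi$ for the number of elements of $M$ that satisfy $\phi$. It is closed under $\FPC$-interpretations; see \cite{otto97}. We need the following special case of the definability of linear programming.

\begin{thm}[\cite{adh15}]\label{adh}
The class of structures $(U;A,B,C)$ such that $(A,B,C)$ is feasible is definable in $\FPC$.
\end{thm}

It is convenient to allow several families of unknowns.

\begin{defi}
A \emph{definable system} has finitely many families of nonnegative unknowns and finitely many families of inequalities. Over $\M$, each family is indexed by $M^j$ for some fixed $j\geq0$. Every inequality has the form $\delta+s\leq t$, where $\delta\in\{0,1\}$ and each of $s$ and $t$ is a sum of distinct unknowns. First-order formulas in the indices specify $\delta$ and the unknowns occurring in $s$ and in $t$. The system is \emph{quantifier-free} if these formulas are, and \emph{homogeneous} if $\delta$ is always $0$.
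\end{defi}
Sums may be empty, and an equation abbreviates two inequalities.

\begin{lem}\label{coding}
For every definable system $S$ there are first-order formulas $\alpha,\beta,\gamma$, quantifier-free if $S$ is, such that $S$ is solvable over $\M$ iff $\M\models\LP\,\vec r\vec c\,(\alpha,\beta,\gamma)$. If $S$ is homogeneous, then it has a nonzero solution iff the game defined by $\alpha$ and $\beta$ is nonnegative.
\end{lem}
\begin{proof}
Let there be $h$ families of unknowns, and let $k$ be large enough. A $k$-tuple $(e_1,\ldots,e_h,\vec a)$ \emph{names} an unknown as follows. Its family is the least $i<h$ with $e_i=e_{i+1}$, or $h$ if there is no such $i$. Its index is the initial segment of $\vec a$ of the appropriate length. As $|M|\geq2$, every unknown has a name. Inequalities are named by $k$-tuples in the same manner.

Let $\alpha(\vec r,\vec c)$ and $\beta(\vec r,\vec c)$ say that the unknown named by $\vec c$ occurs on the left, respectively on the right, of the inequality named by $\vec r$. Let $\gamma(\vec r)$ say that this inequality has $\delta=1$. The resulting system arises from $S$ by repeating inequalities and replacing each unknown by a sum of new unknowns, one for each of its names. Neither change affects the existence of solutions or of nonzero solutions.
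\end{proof}

The section ends with a translation in each direction. The first makes explicit the linear program behind the upper bound of \cite{hv22}. For an occurrence $\psi$ of a subformula in a sentence $\phi\in\PI$, list the variables quantified above $\psi$, outermost first. Take an unknown $X_\psi(\vec a)$ for each tuple $\vec a$ of values of these variables, and read $X_\psi$ as a weighted team. The system $S_\phi$ consists of:
\begin{enumerate}
\item[(a)] $1\leq X_\phi$;
\item[(b)] $X_\psi=X_{\psi_0}=X_{\psi_1}$ if $\psi$ is $\psi_0\wedge\psi_1$, and $X_\psi=X_{\psi_0}+X_{\psi_1}$ if $\psi$ is $\psi_0\vee\psi_1$;
\item[(c)] $X_\psi(\vec a)=\sum_bX_{\psi_0}(\vec ab)$ if $\psi$ is $\exists v\psi_0$ or $\forall v\psi_0$, and in the second case also $X_{\psi_0}(\vec ab)=X_{\psi_0}(\vec ab')$;
\item[(d)] $X_\psi(\vec a)=0$ if $\psi$ is a literal that is false for $\vec a$;
\item[(e)] $X_\psi(\vec x=\vec d)=X_\psi(\vec y=\vec d)$ if $\psi$ is $\vec x\approx\vec y$.
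\end{enumerate}

\begin{prop}\label{tosystem}
$S_\phi$ is a quantifier-free definable system, and it is solvable over $\M$ iff $\M\models\phi$.
\end{prop}
\begin{proof}
The occurrences of unknowns are specified by equalities between indices and by the literals of $\phi$. Conditions (b)--(e) are the clauses of Definition \ref{sem}, so they can be met with a given value of $X_\phi$ iff the team of that weight satisfies $\phi$. By invariance under scaling, all positive weights give the same answer.
\end{proof}

The second translation plays one atom against a universal block.

\begin{prop}\label{fromgame}
Let $\alpha(\vec r,\vec c)$ and $\beta(\vec r,\vec c)$ be first-order formulas, and let $\theta$ be the negation normal form of $(\alpha\to p=q)\wedge(p'=q'\to\beta)$. The game $(A,B)$ defined by $\alpha$ and $\beta$ in $\M$ is nonnegative iff $\M$ satisfies
\begin{equation}\label{gamesentence}
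\exists\vec c\,\forall\vec r\,\exists pqp'q'\,(\theta\wedge\vec rpq\approx\vec rp'q').
\end{equation}
\end{prop}
\begin{proof}
Suppose that \eqref{gamesentence} is true, and let $x$ be the distribution chosen for $\vec c$. In the final team $\vec r$ is uniform and independent of $\vec c$. Hence, writing $\Pr_r$ for probability conditional on $\vec r=r$, we have for every $r$
\[
(Ax)_r={\Pr}_r(\alpha)\leq{\Pr}_r(p=q)={\Pr}_r(p'=q')\leq{\Pr}_r(\beta)=(Bx)_r .
\]

Conversely, let $x$ be a probability vector with $Ax\leq Bx$, and distribute $\vec c$ according to $x$. Fix distinct elements $0,1\in M$ and put $p=p'=0$. Let $q=0$ where $\alpha$ holds. Where $\beta$ holds and $\vec r=r$, let $q'=0$ with probability $(Ax)_r/(Bx)_r$, reading $0/0$ as $0$. In all remaining cases $q$ and $q'$ take the value $1$. Then $\theta$ holds, and $\Pr_r(q=0)=(Ax)_r=\Pr_r(q'=0)$ for every $r$. So the atom holds too.
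\end{proof}

\section{Capturing fixed-point logic with linear programming}\label{main}

In this section we reduce every sentence of $\IFP(\LP,\Card)$ to a single game. Simulating gates by linear constraints is a familiar device; see \cite{ado21} for threshold gates and \cite{op19} for gates that are themselves linear programs. Here all unknowns must be indexed by tuples of elements, so a fixed point cannot be unrolled into a circuit.

\begin{defi}
A \emph{scheme} consists of finitely many symbols $z$, each with an arity, and finitely many constraints $s\leq t$. Here $s$ and $t$ are finite sums of terms $\sum_{\vec v}z(\vec w)$, where $\vec v$ and $\vec w$ are possibly empty tuples of variables. A \emph{solution} over a set $M$ interprets each $j$-ary symbol by a function $M^j\to\R$ so that every constraint holds for all values of its free variables.
\end{defi}
A summation variable need not occur in $\vec w$, so a term can be multiplied by any fixed power of $|M|$.

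An \emph{operator} $\Phi$ maps a finite set $M$ with $|M|\geq2$ and relations $\vec R$ on $M$ to a relation $\Phi(\vec R)$ on $M$, all arities being fixed. Relations of arity $0$ are truth values. A pair $(f^+,f^-)$ of nonnegative functions \emph{respects} a relation $R$ if $f^+$ vanishes outside $R$ and $f^-$ vanishes on $R$. It \emph{codes} $R$ if $f^+$ and $f^-$ are the characteristic functions of $R$ and of its complement.

\begin{defi}
A scheme with input symbols $R_i^+,R_i^-$ and output symbols $O^+,O^-$ \emph{represents} $\Phi$ if the following hold for all $M$ and $\vec R$.
\begin{description}
\item[Soundness:] In every solution whose inputs respect $\vec R$, the output respects $\Phi(\vec R)$.
\item[Completeness:] There is a solution with all values at most $1$ whose inputs code $\vec R$ and whose output codes $\Phi(\vec R)$.
\end{description}
\end{defi}

For a relation $R$ and an element $c$, let $R^c=\{\vec a:\vec ac\in R\}$. \emph{Adding a parameter} to $\Phi$ gives the operator $\vec R\mapsto\{\vec ac:\vec a\in\Phi(\vec R^{\,c})\}$.

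\begin{lem}\label{fo}
The representable operators include the first-order definable ones, and they are closed under composition and under adding a parameter.
\end{lem}
\begin{proof}
For composition, identify the outputs of the inner schemes with the inputs of the outer scheme, and keep their auxiliary symbols disjoint. Soundness passes from the inner schemes to the outer one. The solutions given by completeness agree on the shared symbols, so they combine.

To add a parameter, give every symbol one more argument $c$. Over $M$ this produces a separate copy of the scheme for each $c$.

It remains to represent the basic first-order operations. This is done by the following constraints, for which both conditions are immediate:
\[
\begin{array}{ll}
R(\vec w): & O^+(\vec u)\leq R^+(\vec w),\quad O^-(\vec u)\leq R^-(\vec w)\quad(\vec w\text{ taken from }\vec u);\\[2pt]
u=v: & \sum_vO^+(u,v)\leq O^+(u,u),\quad O^-(u,u)\leq0;\\[2pt]
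\neg R: & O^+\leq R^-,\quad O^-\leq R^+;\\[2pt]
R_1\wedge R_2: & O^+\leq R_1^+,\quad O^+\leq R_2^+,\quad O^-\leq R_1^-+R_2^-;\\[2pt]
\exists vR(\vec uv): & O^+(\vec u)\leq\sum_vR^+(\vec uv),\quad O^-(\vec u)\leq R^-(\vec uv).
\end{array}
\]
\end{proof}

For the rest of the section $U=M^k$ and $N=|U|$, and the letters $a,b,c,r$ range over $U$.

\begin{lem}\label{card}
The operator mapping $A,B\subseteq U$ to the truth value of $|A|\leq|B|$ is representable.
\end{lem}
\begin{proof}
For $O^+$ take the constraints
\[
f\leq A^-,\quad g\leq B^+,\quad f(a)\leq O^+,\quad g(a)\leq O^+,\quad N\cdot O^+\leq\sum_af(a)+\sum_ag(a).
\]
If the inputs respect $A$ and $B$, the last right-hand side is at most $(N-|A|+|B|)\,O^+$. So $O^+>0$ implies $|A|\leq|B|$. For completeness, put $O^+=1$, $f=A^-$ and $g=B^+$ if $|A|\leq|B|$, and let all three be $0$ otherwise. The output $O^-$ is treated in the same way, with new auxiliary symbols and with $A^+$, $B^-$, $N+1$ in place of $A^-$, $B^+$, $N$.
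\end{proof}

For fixed points we let the elements of $U$ name the stages. This is a version of the stage comparison method \cite{mos74,imm86,gs86}.

\begin{lem}\label{ifp}
Let $\Phi(I,\vec R)$ be a representable operator whose argument $I$ and whose value are subsets of $U$. Then the operator mapping $\vec R$ to the inflationary fixed point of $\Phi(\cdot,\vec R)$ is representable.
\end{lem}
\begin{proof}
We suppress $\vec R$, whose input symbols are shared by all the schemes below. Let $G(I)=I\cup\Phi(I)$. The \emph{stages} $\emptyset,G(\emptyset),G(G(\emptyset)),\ldots$ form a chain. For $b\in U$, let $J_b$ be the largest stage not containing $b$. Then $b$ lies in the fixed point iff $b\in G(J_b)$, and otherwise $G(J_b)=J_b$. By Lemma \ref{fo}, $G$ and the operators
\begin{align*}
\Psi_1(I)&=\{(a,b): a\in I,\text{ or } b\notin G(I)\text{ and }G(I)\neq I\},\\
\Psi_2(I)&=\{(a,b): a\notin I\text{ or }b\in I\}
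\end{align*}
are representable. They have two properties.
\begin{enumerate}
\item Let $I$ be any stage. If $a\in J_b$ then $(a,b)\in\Psi_1(I)$, and if $a\notin J_b$ then $(a,b)\in\Psi_2(I)$.
\item If $(a,b)\in\Psi_1(J_b)$ then $a\in J_b$, and if $(a,b)\in\Psi_2(J_b)$ then $a\notin J_b$.
\end{enumerate}
For the first half of 1, either $J_b\subseteq I$, or $I\subsetneq G(I)\subseteq J_b$. For the second half, either $I\subseteq J_b$, or $b\in I$. Property 2 holds because $b\notin J_b$, and because $b\in G(J_b)$ or $G(J_b)=J_b$.

The new scheme has auxiliary symbols $J^+(a,b)$ and $J^-(a,b)$. It contains
\begin{itemize}
\item for each $c$, a copy of the scheme for $G$ with input $J^\pm(\cdot,c)$ and output $I^\pm(\cdot,c)$;
\item for each $c$, copies of the schemes for $\Psi_1$ and $\Psi_2$ with input $I^\pm(\cdot,c)$, whose positive outputs we call $p(\cdot,\cdot,c)$ and $q(\cdot,\cdot,c)$;
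\item a scheme for $\Psi_1(\emptyset)$, whose positive output we call $p_0$.
\end{itemize}
As in Lemma \ref{fo}, the copies are made by adding $c$ to the arguments. Finally we impose
\begin{equation}\label{loop}
J^+(a,b)\leq p_0(a,b),\quad J^+(a,b)\leq p(a,b,c),\quad J^-(a,b)\leq q(a,b,c),
\end{equation}
together with $O^+(b)\leq I^+(b,b)$ and $O^-(b)\leq I^-(b,b)$.

\emph{Completeness.} Let $J^\pm(\cdot,c)$ code $J_c$ for every $c$, and complete each component scheme. Since $\emptyset$ and the sets $G(J_c)$ are stages, property 1 gives \eqref{loop}. With $O^\pm(b)=I^\pm(b,b)$ the output codes the fixed point.

\emph{Soundness.} Take a solution whose inputs respect $\vec R$. We show by induction on $|J_b|$ that $J^\pm(\cdot,b)$ respects $J_b$. If $J_b=\emptyset$, there is no condition on $J^-(\cdot,b)$, and $J^+(\cdot,b)=0$ by the first constraint in \eqref{loop} and property 2. Otherwise $J_b=G(I)$ for a stage $I\subsetneq J_b$. Choose $c\in J_b\setminus I$, so that $J_c=I$. By the induction hypothesis $J^\pm(\cdot,c)$ respects $I$. By soundness of the copies with index $c$, the pair $I^\pm(\cdot,c)$ respects $J_b$, and $p(\cdot,\cdot,c)$ and $q(\cdot,\cdot,c)$ vanish outside $\Psi_1(J_b)$ and $\Psi_2(J_b)$, respectively. Now \eqref{loop} and property 2 complete the induction.

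It follows that $I^\pm(\cdot,b)$ respects $G(J_b)$ for every $b$. Hence the output respects the fixed point.
\end{proof}

By the last three lemmas, every operator definable in $\IFP(\Card)$ is representable. We now use this to handle $\LP$. An \emph{ordered partition} of $U$ with classes $K_1,\ldots,K_m$ is identified with the relation $\prec$ that holds between $a\in K_i$ and $b\in K_j$ iff $i<j$. The next lemma combines the fixed-point definition of colour refinement \cite{otto97} with its use for shrinking linear programs \cite{gkms14}.

\begin{lem}\label{refine}
There is an $\IFP(\Card)$-formula which, given $A,B\subseteq U^2$ and $C\subseteq U$, defines an ordered partition $\prec$ of $U$ with the following property. If $\prec$ has $m$ classes and $(A,B,C)$ is feasible, then $C+Ax\leq Bx$ has a solution with $0\leq x\leq N^{2m}$.
\end{lem}
\begin{proof}
Let $E_1,\ldots,E_4$ be $A$, $B$ and their converses. Given an ordered partition, the \emph{profile} of $a$ is the truth value of $a\in C$, followed by the numbers $|\{c\in K_j:(a,c)\in E_i\}|$ in the lexicographic order of $(i,j)$. Start from the empty relation $\prec$, which is the partition with one class. In each step add the pairs $(a,b)$ from a common class such that the profile of $a$ is lexicographically smaller than that of $b$. The result is again an ordered partition. A step is definable with first-order quantifiers and $\Card$, since a class can be referred to by any of its members. Let $\prec$ be the inflationary fixed point. Within each of its classes all profiles are equal.

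Let $W\subseteq\mathbb R^U$ be the space of vectors that are constant on classes, and let $S$ be the orthogonal projection onto $W$. It averages over classes, so its entries are nonnegative. Equality of profiles means that $C\in W$ and that $A,B,A^T,B^T$ map $W$ into $W$. Hence $S$ commutes with $A$ and $B$, and $C+Ax\leq Bx$ implies $C+ASx\leq BSx$. So there is a solution in $W$.

On $W$ the system takes the form $D\xi\geq d$, $\xi\geq0$, with $\xi\in\mathbb R^m$ and $d\in\{0,1\}^m$. Here $D$ is an integer matrix whose rows have $\ell_1$-norm at most $N$. This polyhedron is nonempty and contains no line, so it has a vertex. By Cramer's rule each coordinate of the vertex is a quotient of two integer determinants of order $m$, and the rows of the numerator have $\ell_1$-norm at most $N+1$. So the coordinates are at most $(N+1)^m\leq N^{2m}$.
\end{proof}

\begin{lem}\label{lp}
The operator mapping $(A,B,C)$ to the truth value of its feasibility is representable.
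\end{lem}
\begin{proof}
We first construct the part of the scheme that governs $O^+$. It contains a scheme representing the relation $\prec$ of Lemma \ref{refine}, whose positive output we call $e$. It also contains
\begin{equation}\label{solve}
\begin{gathered}
x(c)\leq f(r,c)+A^-(r,c),\qquad g(r,c)\leq x(c),\qquad g(r,c)\leq B^+(r,c),\\
t\leq h(r)+C^-(r),\qquad h(r)+\sum_cf(r,c)\leq\sum_cg(r,c),
\end{gathered}
\end{equation}
and
\begin{equation}\label{amplify}
\begin{gathered}
w(a,b)\leq v(a),\qquad w(a,b)\leq e(a,b),\\
v(b)\leq N^2t+N^2\sum_aw(a,b),\qquad O^+\leq\sum_bv(b).
\end{gathered}
\end{equation}
The first group says that $x/t$ is a solution. The second magnifies $t$ along $\prec$.

\emph{Soundness.} Let the inputs respect $A,B,C$. Then $f(r,c)\geq x(c)$ for $(r,c)\in A$, $g(r,c)=0$ for $(r,c)\notin B$, and $h(r)\geq t$ for $r\in C$. So \eqref{solve} gives $tC+Ax\leq Bx$. If the triple is infeasible, then $t=0$. Moreover $w(a,b)=0$ unless $a\prec b$. Induction along $\prec$ in \eqref{amplify} now yields $v=0$, and so $O^+=0$.

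\emph{Completeness.} Let the inputs code $A,B,C$, and complete the scheme for $\prec$. If the triple is infeasible, let $x,f,g,h,t,v,w$ and $O^+$ be $0$. If it is feasible, put $t=N^{-2m}$ and let $x$ be $t$ times the solution from Lemma \ref{refine}, so that $x\leq1$. Put
\[
f(r,c)=A(r,c)\,x(c),\qquad g(r,c)=B(r,c)\,x(c),\qquad h(r)=t\,C(r).
\]
Then \eqref{solve} holds. For $b\in K_i$ put $v(b)=N^{2(i-m)}$, and let $w(a,b)=e(a,b)\,v(a)$ and $O^+=1$. All these values are at most $1$. The constraint on $v(b)$ is met by the term $N^2t$ if $i=1$, and by the term of any $a\in K_{i-1}$ if $i>1$. Since $v=1$ on $K_m$, all of \eqref{amplify} holds.

For $O^-$ we use Farkas' lemma: $(A,B,C)$ is infeasible iff some $y\geq0$ satisfies $B^Ty\leq A^Ty$ and $1\leq\sum_{r\in C}y_r$. This is a definable system. By Lemma \ref{coding} it is solvable iff a triple $(A',B',C')$, first-order definable from $A,B,C$, is feasible. Represent $A',B',C'$ by Lemma \ref{fo}, apply the construction above to them with new auxiliary symbols, and call its output $O^-$.
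\end{proof}

\begin{prop}\label{togame}
For every sentence $\phi$ of $\IFP(\LP,\Card)$ there are quantifier-free first-order formulas $\alpha$ and $\beta$ such that $\M\models\phi$ iff the game they define in $\M$ is nonnegative.
\end{prop}
\begin{proof}
Regard the symbols of the vocabulary as relation variables, so that every formula defines an operator. By induction on formulas, these operators are representable. Lemmas \ref{fo} and \ref{ifp} cover the first-order operations and fixed points. Lemmas \ref{card} and \ref{lp} cover the two quantifiers, after adding parameters for the remaining free variables.

Take a scheme representing $\phi$. Add the constraint $z(\vec u)\leq O^+$ for every symbol $z$. For every relation $R$ of $\M$, add $R^+(\vec a)\leq0$ for $\vec a\notin R$, and $R^-(\vec a)\leq0$ for $\vec a\in R$. In a nonzero solution $O^+>0$, so $\M\models\phi$ by soundness. If $\M\models\phi$, then completeness provides a solution with $O^+=1$ and all values at most $1$, and it meets the added constraints.

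Now consider an occurrence of a term $\sum_{\vec v}z(\vec w)$ in a constraint with free variables $\vec u$. Replace it by $\sum_{\vec v}z'(\vec u\vec v)$, where $z'$ is a new symbol subject to $z'(\vec u\vec v)=z(\vec w)$. When this has been done for all the original occurrences, each side of each inequality is a sum of distinct unknowns. So we have a homogeneous quantifier-free definable system, which has a nonzero solution iff $\M\models\phi$. Apply Lemma \ref{coding}.
\end{proof}

\begin{thm}\label{mainthm}
$\PI=\IFP(\LP)=\IFP(\LP,\Card)$. A class $\K$ is definable in these logics iff there are quantifier-free formulas that define a nonnegative game in exactly the members of $\K$.
\end{thm}
\begin{proof}
Proposition \ref{tosystem} and Lemma \ref{coding} give $\PI\leq\IFP(\LP)$. Proposition \ref{togame} leads from $\IFP(\LP,\Card)$ to games, and Proposition \ref{fromgame} from games back to $\PI$.
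\end{proof}

\begin{cor}
For every sentence of $\PI$ there is a sentence of $\PI$ that is true in exactly those structures in which the first is false.
\end{cor}

\section{Comparing marginal identity and counting}\label{counting}

We now locate $\PI$ among the usual counting logics. Once numbers are present, marginal identity can replace both the fixed points and the counting terms of $\FPC$.

\begin{thm}\label{fpc}
$\PI\leq\FPC$. Moreover, a class $\K$ is definable in $\FPC$ iff $\K=\{\M:\M^+\models\phi\}$ for some sentence $\phi\in\PI$.
\end{thm}
\begin{proof}
By Proposition \ref{tosystem} and Lemma \ref{coding}, the truth of $\phi$ in $\M$, or in $\M^+$, amounts to the feasibility of a triple that is $\FPC$-interpretable in $\M$. By Theorem \ref{adh} this is expressible in $\FPC$.

Conversely, $\#x\,\psi=i$ holds in $\M^+$ iff the set defined by $\psi$ has the same size as the set of numbers below $i$. So an $\FPC$-sentence is an $\IFP(\Card)$-sentence about $\M^+$, and Theorem \ref{mainthm} applies.
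\end{proof}

The number sort cannot be omitted. To see this we describe the logic completely on unary vocabularies. There, $j$ predicates divide the universe into $d=2^j$ cells, whose sizes we denote by $n_1,\ldots,n_d$.

\begin{thm}\label{unary}
A class of structures of a unary vocabulary is definable in $\PI$ iff it is given by a Boolean combination of conditions $f(n_1,\ldots,n_d)\geq0$, where the $f$ are polynomials with integer coefficients.
\end{thm}
\begin{proof}
A sentence of $\PI$ is equivalent to $\LP\,\vec r\vec c\,(\alpha,\beta,\gamma)$ with quantifier-free $\alpha,\beta,\gamma$. Averaging over automorphisms turns a solution into one that is constant on orbits. In a unary vocabulary the orbits are the quantifier-free types. So we may use one unknown for each type $\pi$ of $\vec c$ and one inequality for each realized type $\rho$ of $\vec r$.

For $\vec r$ of type $\rho$, the number of $\vec c$ of type $\pi$ that satisfy $\alpha$ is a sum of products of falling factorials. It is an integer polynomial in $\vec n$ depending only on $\rho$ and $\pi$, and the same holds for $\beta$. Whether $\rho$ is realized depends on constant lower bounds for the $n_i$. Feasibility is therefore a first-order property of $\vec n$ in the ordered field of reals, and Tarski's quantifier elimination puts it in the required form.

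For the converse, note that a definable system can multiply an unknown $z$ by the size of a definable set $P$:
\begin{equation}\label{multiply}
y(a)=z\quad(a\in M),\qquad z'=\sum_{a\in P}y(a).
\end{equation}
Write $f\geq0$ as an inequality between two sums of monomials with coefficient $1$. Starting from an unknown $t\geq1$, use \eqref{multiply} to obtain, for each occurrence of a monomial, a separate unknown equal to $t$ times its value. One more inequality compares the two sums. Lemma \ref{coding} and Theorem \ref{mainthm} now give all Boolean combinations.
\end{proof}

On the other hand, linear programming adds something to cardinality comparison.

\begin{thm}\label{strict}
$\IFP(\Card)<\PI<\FPC$.
\end{thm}
\begin{proof}
The inclusions hold by Theorems \ref{mainthm} and \ref{fpc}. By Theorem \ref{unary}, a sentence of $\PI$ in the empty vocabulary has the same truth value in all large structures. So it cannot define even cardinality, which is definable in $\FPC$.

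For the other separation, let $\M_{m,a,b}$ be the disjoint union of a linear order with $m$ elements and two sets $P$ and $Q$ of sizes $a$ and $b$. Take an unknown $t\geq1$ and unknowns $z_1,\ldots,z_m$ indexed by the order. By \eqref{multiply}, the conditions $z_1=at$, $z_{i+1}=az_i$ and $bt\leq z_m$ form a definable system. Hence one sentence of $\PI$ holds in $\M_{m,a,b}$ iff $b\leq a^m$.

Let $\phi\in\IFP(\Card)$ have $k$ variables, and fix $m=k+1$. The orbit of a tuple is given by its \emph{pattern}: the equalities between its entries and, for each entry, whether it lies in $P$, lies in $Q$, or is the $i$th element of the order. For $a,b\geq k$ the same finitely many patterns of length at most $k$ are realized. Let $T$ be a set of patterns of tuples $\vec u\vec x$. For a given $\vec u$, the number of $\vec x$ such that the pattern of $\vec u\vec x$ lies in $T$ is a polynomial in $a,b$ of degree at most $k$. It depends only on $T$ and on the pattern of $\vec u$, so finitely many polynomials arise.

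Let $f$ be a nonzero difference of two of them. Distinct monomials $a^ib^j$ of $f$ have distinct values of $i+mj$, because $i<m$. For large $a$, both $f(a,a^m)$ and $f(a,a^m+1)$ therefore have the sign of the coefficient for which $i+mj$ is largest. Fix an $a$ that is large enough for all such $f$. Then all cardinality comparisons of the above kind have the same outcome in $\M_{m,a,a^m}$ and in $\M_{m,a,a^m+1}$. By induction on subformulas and on the stages of fixed points, every subformula of $\phi$ defines the same set of patterns in the two structures, provided its free relation variables do. So $\phi$ does not distinguish them.
\end{proof}

These separations use highly symmetric structures. On typical graphs the situation is different, by the argument of \cite{hkl96}.

\begin{cor}
$\PI$ captures $\PTIME$ on a class of graphs of asymptotic probability $1$.
\end{cor}
\begin{proof}
Apply Lemma \ref{refine} with $k=1$, $C=\emptyset$ and $A=B$ the edge relation. Colour refinement separates all vertices of almost every graph \cite{bes80}, and on such graphs $\prec$ is a linear order. Given a linear order, $\IFP$ captures $\PTIME$ \cite{imm86,vardi82}. Now use Theorem \ref{mainthm} and \eqref{known}.
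\end{proof}

\section{Fragments of probabilistic inclusion logic}

We turn to the probabilistic versions of the fragments studied in \cite{ghk13}.

\begin{defi}
Let $k\in\mathbb N$.
\begin{enumerate}
\item $\ary{k}$ consists of the sentences whose atoms $\vec x\approx\vec y$ all have $|\vec x|\leq k$.
\item $\PI(k\forall)$ consists of the sentences with at most $k$ universal quantifiers.
\end{enumerate}
\end{defi}

\subsection{The arity hierarchy}\label{arity}

For inclusion logic, Hannula \cite{hannula18} proved that the arity hierarchy is strict on graphs, building on Grohe \cite{grohe96}. For $\PI$ the argument must preserve weights as well. We achieve this with the graphs of Cai, F\"urer and Immerman \cite{cfi92} over a long grid, bijections in the style of Hella \cite{hella96}, and averaging. As in the arity-preserving translation of \cite{ghk13}, the point is that an atom sees only low-arity projections of its team.

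Fix $m\geq k\geq1$. Let $H$ be the grid with $k+1$ rows and $3^m$ columns, and let $E(v)$ be the set of edges at a vertex $v$. Let $\kappa(v)\in\{1,\ldots,12(k+1)\}$ encode the row of $v$, its column number modulo $3$, and whether its column is the first or the last. For a set $T$ of vertices of $H$, the graph $G_T$ has the following vertices \emph{over} $v$.
\begin{itemize}
\item There is a vertex $(v,S)$ for every $S\subseteq E(v)$ such that $|S|$ is odd iff $v\in T$. It is adjacent to $(v',S')$ iff $vv'$ is an edge of $H$ that lies in both or in neither of $S$ and $S'$.
\item There are leaves $(v,S,i)$ for $1\leq i\leq\kappa(v)$, adjacent to $(v,S)$ only.
\end{itemize}
For a set $D$ of edges of $H$, let $\partial D$ be the set of vertices of odd degree in $D$. Let $f_D$ replace $S$ by $S\sd(D\cap E(v))$ in every vertex over $v$, for all $v$. Then $f_D$ is an isomorphism from $G_T$ to $G_{T\sd\partial D}$, and $f_Df_{D'}=f_{D\sd D'}$. Fix a vertex $v_0$ of $H$, and put $G=G_\emptyset$ and $G'=G_{\{v_0\}}$.

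\begin{lem}\label{upper}
There is a sentence of $\ary{(k+1)}$, independent of $m$, that is true in $G$ and false in $G'$.
\end{lem}
\begin{proof}
The vertices of degree $1$ are exactly the leaves, so the value of $\kappa$ at $(v,S)$ is first-order definable. Call $(x_1,\ldots,x_{k+1})$ a \emph{section} if each $x_i$ is a non-leaf over row $i$ and consecutive entries are adjacent. A section lies over a single column. Let the first-order formula $\sigma(\vec x,\vec y)$ say that $\vec x$ and $\vec y$ are sections and that one of the following holds:
\begin{itemize}
\item each $x_i$ is adjacent to $y_i$, and the column number of $\vec y$ is that of $\vec x$ plus $1$ modulo $3$;
\item $\vec x$ lies over the last column and $\vec y$ over the first.
\end{itemize}
The sentence $\exists\vec x\vec y\,(\sigma\wedge\vec x\approx\vec y)$ says that the directed graph $\sigma$ carries a nonzero circulation, that is, that it has a cycle.

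A cycle must run through all the columns from the first to the last. It therefore yields a vertex $(v,S_v)$ for every $v$ such that each edge of $H$ lies in two or in none of the sets $S_v$. Then $\sum_v|S_v|$ is even, which is impossible in $G'$. In $G$ the choice $S_v=\emptyset$ gives a cycle.
\end{proof}

Say that a pair $(D,u)$ \emph{suits} a tuple $\vec a$ of $G$ if $\partial D=\{v_0\}\sd\{u\}$ and no entry of $\vec a$ lies over the column of $u$. The graphs $G_{\partial D}$ and $G'$ coincide apart from the vertices over $u$. So in this case $f_D(\vec a)$ is a tuple of $G'$, and it satisfies the same literals as $\vec a$.

\begin{lem}\label{orbit}
Let $\vec d$ be a tuple of $G$ of length at most $k$. All the tuples $f_D(\vec d)$, where $(D,u)$ suits $\vec d$, lie in one orbit $\Omega(\vec d)$ of the automorphism group of $G'$.
\end{lem}
\begin{proof}
A suitable pair exists, since $H$ is connected and has more than $k$ columns. Let $(D,u)$ and $(D',u')$ suit $\vec d$. Over one of the $k+1$ rows there is no entry of $\vec d$. Within this row and the columns of $u$ and $u'$ there is a path $P$ from $u$ to $u'$, and $f_P$ fixes $\vec d$. The set $Z=D\sd D'\sd P$ has $\partial Z=\emptyset$. So $f_Z$ is an automorphism of $G'$, and it maps $f_D(\vec d)$ to $f_{D'}(\vec d)$.
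\end{proof}

\begin{lem}\label{bijection}
For $0\leq j\leq m$ there are bijections $F_j$ from the $j$-tuples of $G$ to the $j$-tuples of $G'$ such that
\begin{enumerate}
\item $F_j(\vec a)$ is an initial segment of $F_{j+1}(\vec ab)$ whenever $j<m$;
\item $F_j(\vec a)=f_D(\vec a)$ for some pair $(D,u)$ that suits $\vec a$.
\end{enumerate}
\end{lem}
\begin{proof}
To each sequence $\vec v$ of $j$ vertices of $H$ we attach a pair $(D,u)$ with $\partial D=\{v_0\}\sd\{u\}$, and a block of $3^{m-j}$ consecutive columns that contains $u$ and no entry of $\vec v$. For $j=0$ take $(\emptyset,v_0)$ and the whole grid. To pass to $\vec vv$, divide the block into three equal blocks and choose one that does not contain $v$. Choose a vertex $u'$ in it and a path $P$ from $u$ to $u'$ inside the old block. Attach the pair $(D\sd P,u')$ and the new block.

For $\vec a$ over $\vec v$, put $F_j(\vec a)=f_D(\vec a)$, where $D$ is attached to $\vec v$. This maps the tuples of $G$ over $\vec v$ bijectively onto the tuples of $G'$ over $\vec v$, and it satisfies 2. Condition 1 holds because the path $P$ avoids $\vec v$.
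\end{proof}

\begin{thm}
For every $k\geq1$, $\ary{k}<\ary{(k+1)}$ on finite undirected graphs.
\end{thm}
\begin{proof}
Let $\phi\in\ary{k}$, and let $m\geq k$ bound its number of quantifiers. By Lemma \ref{upper} it is enough to show that $G\models\phi$ implies $G'\models\phi$.

Let $(X_\psi)$ be a solution of $S_\phi$ over $G$, and define weights over $G'$ by $Y_\psi(F_j(\vec a))=X_\psi(\vec a)$. Conditions (a) and (b) of $S_\phi$ carry over at once. By Lemma \ref{bijection}, $F_{j+1}$ maps the extensions of $\vec a$ bijectively onto the extensions of $F_j(\vec a)$, which gives (c). Condition (d) holds because $F_j$ preserves literals.

Let $\psi$ be an atom $\vec x\approx\vec y$, and let $\Omega$ be an orbit of $|\vec x|$-tuples of $G'$. A pair that suits $\vec a$ suits every tuple formed from entries of $\vec a$. So, by Lemma \ref{orbit}, if $\vec x$ has the value $\vec d$ in $\vec a$, then its value in $F_j(\vec a)$ lies in $\Omega(\vec d)$. The same is true of $\vec y$. Therefore
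\[
Y_\psi(\vec x\in\Omega)=\sum_{\Omega(\vec d)=\Omega}X_\psi(\vec x=\vec d)=\sum_{\Omega(\vec d)=\Omega}X_\psi(\vec y=\vec d)=Y_\psi(\vec y\in\Omega).
\]
Now average the family $(Y_\psi)$ over all automorphisms of $G'$. Conditions (a)--(d) are preserved, as they are linear and invariant under automorphisms. The marginals of $\vec x$ and $\vec y$ become constant on each orbit, and their totals on each orbit remain equal. So (e) holds as well, and $G'\models\phi$ by Proposition \ref{tosystem}.
\end{proof}

\subsection{The $\forall$-hierarchy}\label{forall}

Finally, we let an atom manufacture the universal block in \eqref{gamesentence}, as in \cite{ghk13}. No independence atom is needed if the remaining universal quantifier is placed last, as in the normal form for inclusion logic in \cite{hannula18}.

\begin{thm}
$\PI(0\forall)<\PI(1\forall)=\PI$. In fact, every sentence of $\IFP(\LP)$ is equivalent to a sentence
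\begin{equation}\label{nf}
\exists\vec c\,\exists\vec r\,\exists pqp'q'\,\forall y\,\bigl(\theta\wedge\vec rpq\approx\vec rp'q'\wedge\vec c\,r_1\ldots r_k\approx\vec c\,r_2\ldots r_ky\bigr)
\end{equation}
in which $\theta$ is first-order and quantifier-free.
\end{thm}
\begin{proof}
By Propositions \ref{togame} and \ref{fromgame}, we may start from \eqref{gamesentence} with a quantifier-free $\theta$. In \eqref{nf}, the variable $y$ is uniform and independent of all the others. So the last atom says that, conditional on any value of $\vec c$, the distribution of $\vec r$ is unchanged when its first entry is deleted and an independent uniform entry is appended. The uniform distribution has this property. No other distribution has it, since $k$ repetitions of the operation turn every distribution into the uniform one. The last atom thus holds iff $\vec r$ is distributed as the block $\forall\vec r$ in \eqref{gamesentence} would distribute it. Since $y$ does not occur in the other conjuncts, the two sentences are equivalent.

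If $\phi$ has no universal quantifier, then a solution of $S_\phi$ over $\M$, extended by zeros, is a solution over any extension of $\M$. So $\forall xP(x)$ is not expressible in $\PI(0\forall)$.
\end{proof}

\section*{Conclusion}

We have identified the fixed-point logic that corresponds to probabilistic inclusion logic on finite structures. It is $\IFP(\LP)$, which lies strictly between $\IFP(\Card)$ and $\FPC$, and each of its sentences reduces to one matrix game defined without quantifiers. The arity of the atoms yields a strict hierarchy on graphs, and the number of universal quantifiers does not matter beyond the first.

The proof of the arity theorem depends on automorphisms, so it says nothing about ordered structures. We also do not know whether $\LP$ can be replaced in Theorem \ref{mainthm} by a simpler operation of linear algebra, such as comparing two entries of the solution of a nonsingular system. This appears to be related to the search for a strongly polynomial algorithm for linear programming.

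\end{document}
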